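# A short proof that fixed-point logic with counting captures polynomial time on interval graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Laubner proved that fixed-point logic with counting captures polynomial time on interval graphs. We give a short proof that uses no maximal cliques, PQ-trees or modular decomposition. An interval graph is determined by its vertex degrees, listed in order of left endpoints. We obtain a canonical list of this kind by a single recursion over the components of the graphs $G-N[u]$, each of which is named by two vertices. Apart from basic properties of the logic, the only result we quote is the Immerman–Vardi theorem.

## 1. Introduction

Graphs are finite, simple and nonempty. For $G=(V,E)$ we write $n=|V|$, and $N[x]$ for the set consisting of $x$ and its neighbours. Neighbourhoods and degrees always refer to the whole graph $G$. An *interval model* assigns a closed interval $[l(x),r(x)]$ to each vertex $x$, so that distinct vertices are adjacent exactly when their intervals meet. An *interval graph* is a graph that has such a model.

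FP denotes inflationary fixed-point logic. FPC extends it by an ordered number sort $\{0,\dots,n\}$ and by terms that count the vertices satisfying a formula; see [4]. A *$k$-ary query* is an isomorphism-invariant property of graphs with $k\ge 0$ distinguished vertices.

**Theorem** (Laubner [11]).

1. *The class of interval graphs is FPC-definable.*
2. *There is an FPC formula $\varepsilon(i,j)$ that, in every interval graph $G$, defines a graph on $\{0,\dots,n-1\}$ isomorphic to $G$.*
3. *A query on interval graphs is decidable in polynomial time if and only if it is FPC-definable.*

### Previous proofs

Laubner represents maximal cliques by pairs of vertices. For each maximal clique $M$ he defines a relation on the maximal cliques by a fixed point. He proves that it is a strict weak order exactly when $M$ can come first in a model, and that its ties give modules. He then canonises along the resulting modular decomposition.

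Grohe, Grußien, Hernich and Laubner [6] define a canonisation in the weaker logic $\mathrm{LREC}_=$, again using maximal cliques and modular decomposition. Grußien [7] proves a general Modular Decomposition Theorem and points out that it simplifies Laubner's proof. That is the simplest earlier route I know. It needs both the general theorem and a canonisation of coloured prime interval graphs.

In related work, Köbler, Kuhnert, Laubner and Verbitsky [10] compute canonical interval models in logarithmic space. Interval graphs are also identified by the Weisfeiler–Leman algorithm in dimension two [5], and in logarithmically many rounds in some fixed dimension [2]. These statements do not by themselves give an FPC-definable ordered copy.

### What is new

The contribution is the proof. All the structure theory above is replaced by one notion, a *pivot*, and two short lemmas about it (Lemmas 2 and 3). The recursion has a single rule, with no separate cases for twins, disconnected graphs or prime graphs. Its translation into FPC, given in Section 5, counts only vertices. The proof does not recover the logarithmic-space results of [6, 10].

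Several ingredients are classical:

- The vertex orderings of Section 2 are a relative version of those of Ramalingam and Pandu Rangan [13] and Olariu [12].
- Broersma, Kloks, Kratsch and Müller [3] used dynamic programming over the components of the graphs $G-N[u]$ to find maximum independent sets.
- Sorting and concatenating words is the usual way to canonise trees; see [1], and [9] for trees in counting logic.
- Removing a choice by taking a lexicographic minimum is standard, and is also done in [11].

## 2. Good listings

A *listing* of $X\subseteq V$ is a sequence containing each element of $X$ exactly once. We call it *good* if it satisfies the following condition.

> $(\ast)$ Whenever $x$ precedes $y$, every neighbour of $y$ that precedes $x$ or lies outside $X$ is a neighbour of $x$.

For example, listing all vertices of an interval graph by left endpoints gives a good listing of $V$. Conversely, the degrees along a good listing of $V$ determine the graph.

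**Lemma 1.** *Let $x_0,\dots,x_{n-1}$ be a good listing of $V$, and let $d_i=\deg x_i$. Define successively*
$$e_i=i+d_i-|\{h<i: e_h\ge i\}|.$$
*Then $x_i\mapsto[i,e_i]$ is an interval model of $G$.*

*Proof.* By $(\ast)$, the neighbours of $x_i$ that come after it are $x_{i+1},\dots,x_{f_i}$ for some $f_i\ge i$. Hence $x_i\mapsto[i,f_i]$ is an interval model. Counting the later and the earlier neighbours of $x_i$ gives
$$d_i=(f_i-i)+|\{h<i:f_h\ge i\}|.$$
So $f_i=e_i$ by induction on $i$. ∎

It therefore suffices to define the degree sequence of some good listing of $V$. The listing itself need not be definable.

## 3. Pivots

A *region* is either $V$ or the vertex set of a connected component of $G-N[u]$ for some vertex $u$.

Given a region $X$ and a vertex $v\in X$, put
$$R=X\setminus N[v],\qquad T(x)=N[x]\setminus R\quad(x\in X).$$
Since $v\notin R$, every $x\in X$ satisfies
$$v\in T(x)\iff x\notin R. \tag{1}$$

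The *parts* of $(X,v)$ are the singletons $\{x\}$ with $x\in X\cap N[v]$, together with the components of $G[R]$. They partition $X$. For parts $P$ and $Q$, define
$$P\preceq Q\quad:\Longleftrightarrow\quad P=Q,\ \text{ or }\ T(p)\supseteq T(q)\text{ for all }p\in P,\ q\in Q.$$
This relation is reflexive and transitive. We call $v$ a **pivot** of $X$ if every two parts are comparable under $\preceq$.

**Lemma 2.** *In an interval graph, every region has a pivot.*

*Proof.* Fix a region $X$ and an interval model. We may assume that
$$\text{if } z\notin X \text{ has a neighbour in } X,\text{ then } l(z)<l(x)\text{ for all }x\in X. \tag{2}$$
For $X=V$ this is vacuous. If $X$ is a component of $G-N[u]$, the union of its intervals is an interval disjoint from that of $u$. Reflect the model, if necessary, so that this union lies to the right of $r(u)$. Every $z$ as in (2) belongs to $N[u]$, so $l(z)\le r(u)<l(x)$.

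Choose $v\in X$ with $r(v)$ least. Then $R=\{x\in X: l(x)>r(v)\}$. We claim that for $x,y\in X$,
$$l(x)\le l(y)\ \Longrightarrow\ T(x)\supseteq T(y). \tag{3}$$
Let $z\in T(y)$. Either $z\in X\setminus R$ or (2) applies to $z$, and in both cases $l(z)\le r(v)\le r(x)$. Also $l(x)\le l(y)\le r(z)$, because $z\in N[y]$. Thus the intervals of $x$ and $z$ meet, and $z\in T(x)$. This proves (3).

Now arrange the parts as follows. First take the singletons from $X\cap N[v]$ in order of their left endpoints, all of which are at most $r(v)$. Then take the components of $G[R]$ from left to right; they occupy disjoint intervals to the right of $r(v)$. Whenever $x$ is in an earlier part than $y$, we have $l(x)\le l(y)$. By (3), every two parts are comparable. ∎

The next lemma holds in every graph, and for every pivot.

**Lemma 3.** *Let $v$ be a pivot of a region $X$.*

*(a) Every component of $G[R]$ is a component of $G-N[v]$, and hence is a region smaller than $X$.*

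*(b) Arrange the parts in any order $P_1\preceq\dots\preceq P_m$. Replace each singleton from $X\cap N[v]$ by its vertex, and each component of $G[R]$ by any good listing of that component. The result is a good listing of $X$.*

*Proof.* (a) Let $Q$ be a component of $G[R]$. By (1), $Q\not\preceq\{v\}$, so $\{v\}\preceq Q$. Thus $T(q)\subseteq N[v]$ for all $q\in Q$. Every neighbour of $q$ outside $N[v]$ therefore lies in $R$, and hence in $Q$. So $Q$ is a component of $G-N[v]$, and $Q\subseteq X\setminus\{v\}$.

(b) Let $x$ precede $y$, and let $z$ be a neighbour of $y$ that precedes $x$ or lies outside $X$. We must show that $z$ is adjacent to $x$.

If $x$ and $y$ lie in the same part, that part is a component of $G[R]$, and $(\ast)$ for its listing applies.

Otherwise $T(x)\supseteq T(y)$, so it suffices to show that $z\notin R$. Suppose $z\in R$. Then $z$ precedes $x$, so $z$ lies in an earlier part than $y$, and $T(z)\supseteq T(y)$. By (1), $y\in R$. But then the adjacent vertices $z$ and $y$ lie in different components of $G[R]$, which is impossible. ∎

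## 4. The canonical word

Suppose every region of $G$ has a pivot. We define a word $w(X)$ over $\{0,\dots,n-1\}$ for each region $X$, by recursion on $|X|$. Words are compared lexicographically, with a proper prefix counting as smaller.

> **Rule.** Let $v$ be a pivot of $X$. Give each part $\{x\}\subseteq N[v]$ the one-letter word $\deg x$, and each component $Q$ of $G[R]$ the word $w(Q)$. Sort the parts by $\preceq$, breaking ties by their words, and let $w(X,v)$ be the concatenation of their words. Let $w(X)$ be the least of the words $w(X,v)$, over all pivots $v$ of $X$.

The recursion is well founded by Lemma 3(a). Parts that remain tied have equal words, so their order does not affect $w(X,v)$. By Lemma 3(b) and induction,
$$w(X)\text{ is the sequence of degrees along some good listing of }X. \tag{4}$$
Lemma 1 now turns $w(V)$ into an interval model of $G$. Together with Lemma 2, this proves the following.

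**Proposition 4.** *A graph $G$ is an interval graph if and only if each of its regions has a pivot. In that case, a copy of $G$ on $\{0,\dots,n-1\}$ can be computed from $w(V)$ in polynomial time.* ∎

*Example.* Take the tree with edges $ab,bc,cd,ce$. The pivots of $V$ are $a,d,e$. For the pivot $a$, the sorted parts are $\{a\},\{b\},\{c,d,e\}$, with words $1$, $2$, $311$. The pivots $d$ and $e$ both give $13121$. So $w(V)=12311$, which Lemma 1 decodes as $[0,1],[1,2],[2,4],[3,3],[4,4]$.

## 5. Proof of the theorem

We use the **Immerman–Vardi theorem** [8, 14]: *on finite linearly ordered structures, every polynomial-time decidable query is FP-definable.* See [4] for the inflationary version. The theorem applies to the number sort, expanded by any relations that we have defined on it. In particular, subtraction and remainders are definable.

### Regions and pivots

For vertices $u$ and $s$, let $B(u,s)$ be the component of $G-N[u]$ containing $s$ if $s\notin N[u]$, and let $B(u,s)=V$ otherwise. These sets are exactly the regions.

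Write $X=B(u,s)$, and for $v,x\in X$ let $P_x$ be the part of $(X,v)$ containing $x$. Reachability within a definable set is FP-definable. Hence so are the following conditions, with $u,s,v$ as parameters:
$$x\in X,\qquad x\in R,\qquad z\in T(x),\qquad y\in P_x,\qquad P_x\preceq P_y.$$
So is
$$\mathrm{pivot}(v):=\ v\in X\ \wedge\ \forall x,y\in X\,(P_x\preceq P_y\vee P_y\preceq P_x).$$
By Proposition 4, the sentence $\forall u\,\forall s\,\exists v\ \mathrm{pivot}(v)$ defines the interval graphs. This proves statement 1.

### One application of the rule

From now on, $G$ is an interval graph. We represent a word by the set of pairs (position, letter), with positions starting at $0$. Lexicographic comparison of two such relations is first-order: look at the first position where they differ.

We will define a relation $W(u,s,i,d)$ such that $W(u,s,\cdot,\cdot)$ is the word $w(B(u,s))$. Suppose that $W$ is already correct for all pairs naming regions smaller than $X=B(u,s)$, and let $v$ be a pivot of $X$. We suppress parameters where they are clear.

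If $x\in R$, then $P_x=B(v,x)$ by Lemma 3(a). So for every $x\in X$, the word of $P_x$ is
$$L_x(j,d):=\ \bigl(x\in N[v]\wedge j=0\wedge d=\deg x\bigr)\ \vee\ \bigl(x\notin N[v]\wedge W(v,x,j,d)\bigr).$$
The sorting of the parts is described by the following total preorder on $X$:
$$x\sqsubseteq y:=\ P_x\preceq P_y\ \wedge\ \bigl(P_y\preceq P_x\rightarrow L_x\le_{\rm lex}L_y\bigr).$$
Define the counting terms
$$a(x)=\#\{y\in X: x\not\sqsubseteq y\},\qquad b(x)=\#\{y\in X:y\sqsubseteq x\}.$$

Each part contributes one letter per vertex. So $P_x$ and the parts tied with it under $\sqsubseteq$ fill the positions $a(x),\dots,b(x)-1$ of $w(X,v)$ with consecutive copies of $L_x$. Hence $w(X,v)$ is defined by
$$C_v(i,d):=\ \exists x\in X\ \Bigl(a(x)\le i<b(x)\ \wedge\ L_x\bigl((i-a(x))\bmod|P_x|,\ d\bigr)\Bigr),$$
and $w(X)$ is defined by
$$\psi(u,s,i,d):=\ \exists v\,\Bigl(\mathrm{pivot}(v)\wedge C_v(i,d)\wedge\forall v'\,\bigl(\mathrm{pivot}(v')\rightarrow C_v\le_{\rm lex}C_{v'}\bigr)\Bigr).$$

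### The fixed point

Let $W$ be the inflationary fixed point of the formula
$$\psi(u,s,i,d)\ \wedge\ \forall u'\,\forall s'\,\Bigl(|B(u',s')|<|B(u,s)|\rightarrow\exists d'\,W(u',s',0,d')\Bigr).$$
The second conjunct makes a region wait until all smaller regions have their words. By induction on the stages, each $W(u,s,\cdot,\cdot)$ is always either empty or the complete correct word, and after $t$ stages it is nonempty whenever $|B(u,s)|\le t$. So the fixed point is the required relation.

Since $B(u,u)=V$, the FPC formula
$$D(i,d):=\ \exists u\ W(u,u,i,d)$$
defines $w(V)$.

### Canonisation and capturing

By Proposition 4, a copy of $G$ on $\{0,\dots,n-1\}$ is computable in polynomial time from the ordered structure $(\{0,\dots,n\},<,D)$. By the Immerman–Vardi theorem, its edge relation is FP-definable in that structure. Substituting the formula for $D$ gives $\varepsilon$ and proves statement 2.

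Now take a polynomial-time query, with distinguished vertices $z_1,\dots,z_k$. Repeat the construction with the letter $\deg x$ replaced by the tuple
$$(\deg x,\ c_1(x),\dots,c_k(x)),$$
where $c_j(x)=1$ if $x=z_j$ and $c_j(x)=0$ otherwise. Order these letters lexicographically. In the formulas, $d$ becomes a tuple of $k+1$ number variables, and $z_1,\dots,z_k$ become free parameters. For $k=0$ nothing changes.

Exactly as in (4), $w(V)$ is the sequence of letters along a good listing of $V$. Lemma 1 recovers the graph from the first coordinates, and the other coordinates mark the positions of $z_1,\dots,z_k$. Decoding this copy of $(G,z_1,\dots,z_k)$ and evaluating the query on it is a polynomial-time computation on $(\{0,\dots,n\},<,D)$. By the Immerman–Vardi theorem and substitution for $D$, the query is FPC-definable on interval graphs. Conjoining the sentence from statement 1 makes the formula false on all other graphs.

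Conversely, every fixed FPC formula can be evaluated in polynomial time, since its variables have polynomially many values and its fixed points close after polynomially many stages. This proves statement 3. ∎
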